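# Autoduality of compactified Jacobians in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Fourier–Mukai duality for fine compactified Jacobians of reduced curves with planar singularities over any Noetherian base. Through work of Arinkin and Melo–Rapagnetta–Viviani, this was known when the characteristic is zero or exceeds the arithmetic genus. To remove the restriction, we resolve the dual Poincaré sheaf by vector bundles built from the norm functor on the Hilbert scheme of the plane. As an application, the compactified Jacobian of an integral planar curve is a component of its own compactified Picard scheme in every characteristic.

# Part 0. Introduction and preliminaries

## 1. Introduction

### 1.1. Motivation

The Jacobian of a smooth curve is self-dual, and its Poincaré bundle defines an autoequivalence of the derived category [Mu]. This holds in every characteristic. For curves with planar singularities, the corresponding duality has required the characteristic to be zero or large. Applications inherit this bound. For instance, it accounts for the restriction on $p$ in Groechenig's geometric Langlands equivalence [Gr].

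This article removes the bound. Reducible curves and bases of mixed characteristic are allowed.

A **planar curve** is a connected reduced projective curve over an algebraically closed field whose tangent spaces have dimension at most two. A **family** of planar curves is a proper flat finitely presented morphism with such geometric fibers. A **rank one sheaf** is a torsion-free sheaf of rank one on every component.

To each general polarization $\underline q$ on a planar curve, Esteves attaches a projective moduli scheme $\overline J(\underline q)$ of stable rank one sheaves [Es, MRV1]. For an integral curve, it parametrizes all rank one sheaves of a fixed degree. A **fine compactified Jacobian** of a family $C\to S$ is an open subspace $M$ of the space of simple sheaves [AK1], together with a universal sheaf, such that $M\to S$ is proper with geometric fibers of the form $\overline J(\underline q)$.

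Write $\mathcal D$ for the determinant of cohomology. For flat families $F,G$ of rank one sheaves, one of which is invertible on each fiber, put
$$P(F,G)=\mathcal D(F\otimes G)\otimes\mathcal D(F)^{-1}\otimes\mathcal D(G)^{-1}\otimes\mathcal D(\mathcal O_C).\tag{1.1}$$
Given fine compactified Jacobians $M_1,M_2$, this defines the **Poincaré bundle** $P$ on the open subspace $j\colon U\to M_1\times_SM_2$ where one of the two sheaves is invertible. The **Poincaré sheaf** is $\overline P=j_*P$.

**Question 1.1.** Is $\overline P$ the kernel of an equivalence when $S$ has small residue characteristics?

The answer is yes.

**Theorem 1.2.** *Let $C\to S$ be a family of planar curves over a Noetherian algebraic space. Let $M_1,M_2$ be fine compactified Jacobians of it. Then:*

1. *$\overline P$ is coherent and flat over each $M_i$, with maximal Cohen–Macaulay fibers, and it commutes with Noetherian base change;*
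2. *the integral transform $\Phi_{\overline P}\colon D^b_{\mathrm{coh}}(M_1)\to D^b_{\mathrm{coh}}(M_2)$ is an equivalence.*

In particular, any two fine compactified Jacobians of a planar curve are derived equivalent, whatever the characteristic.

### 1.2. Background and relation to earlier work

Let $g$ be the arithmetic genus. Esteves–Kleiman constructed $\overline P$ for integral curves with nodes and cusps [EK]. Arinkin proved the duality for integral planar curves in characteristic zero [Ar1, Ar2]. Groechenig observed that this proof works for $p>2g-1$ [Gr]. Melo–Rapagnetta–Viviani treated reducible curves and lowered the bound to $p>g$ [MRV3, Theorem A]. To our knowledge, this is the best previous bound. Without a bound on $p$, their results concern the restriction of $P$ to the generalized Jacobian in one variable [MRV2].

The characteristic enters Arinkin's construction twice. It uses Haiman's theorem that the isospectral Hilbert scheme is Cohen–Macaulay [Ha]. It then takes the sign component of an $S_n$-equivariant sheaf. For $p\le n$ the second operation is not exact, so an extension of Haiman's theorem would not by itself repair the construction. Our argument uses neither step.

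### 1.3. The universal Poincaré sheaf

Let $\mathfrak B$ be the stack over $\mathbb Z$ of planar curves, and $\mathfrak M\to\mathfrak B$ the stack of rank one sheaves on them. Formula (1.1) defines $P$ on an open substack $j\colon\mathfrak U\to\mathfrak M\times_{\mathfrak B}\mathfrak M$.

**Theorem 1.3.** *The sheaves $j_*P$ and $j_*(P^{-1})$ are maximal Cohen–Macaulay and flat over both factors.*

See §5. Neither stability nor simplicity of the sheaves is assumed here.

### 1.4. Autoduality

The following extends [Ar2, Theorem B]. It answers the autoduality question of [EK] in every characteristic.

**Corollary 1.4.** *Let $C$ be an integral planar curve and $\overline J$ its compactified Jacobian of degree zero. Then $F\mapsto\overline P|_{\{F\}\times\overline J}$ identifies $\overline J$ with the connected component of $\mathcal O_{\overline J}$ in the moduli space of torsion-free rank one sheaves on $\overline J$.*

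**Example 1.5.** Let $S$ be the $\mathbb Z$-scheme of geometrically reduced curves of degree $d$ in $\mathbb P^2$. For $\chi$ prime to $d$, the stable rank one sheaves of Euler characteristic $\chi$ form a fine compactified Jacobian $M_\chi\to S$. By Theorem 1.2, the category $D^b_{\mathrm{coh}}(M_\chi)$ is independent of $\chi$. This includes the primes $p\le\binom{d-1}{2}$, which [MRV3] excludes.

### 1.5. Methodology and related approaches

Arinkin describes his sheaf on the curvilinear locus by exterior powers and norms [Ar2, §4.2]. We replace this description by a non-additive functor built from Ferrand's norm [Fe], and derive it in the sense of Dold–Puppe [DP]. The resulting complex has the length of a Cohen–Macaulay resolution. The main difficulty is to show that its terms are vector bundles (Theorem 4.5).

For this, we prove that their endomorphism sheaves are flat over the symmetric power of one coordinate line, and apply a freeness criterion of Auslander type. Using flatness over one set of coordinates to gain depth is an idea of Haiman [Ha]. Over $\mathbb C$, the relevant modules are tied to the equivariant homology of affine Springer fibers [GKM, Ki, BL]. We construct bases directly, by operators attached to straight paths. These are modeled on Webster's bases for Coulomb branch algebras [We].

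The equivalence is then deduced by Arinkin's method, which bounds the support of a convolution over a versal base. The fiberwise criterion of Guisado Villalgordo–Lank [GL] gives the passage to arbitrary $S$.

### 1.6. Organization

Section 2 collects preliminaries. Part 1 constructs the vector bundles on the Hilbert scheme. Part 2 applies them to compactified Jacobians.

## 2. Preliminaries

Throughout, $k$ is an algebraically closed field. We abbreviate maximal Cohen–Macaulay to MCM.

### 2.1. Depth

Three standard facts are used freely. An MCM sheaf is the direct image of its restriction to the complement of any closed subset of codimension at least two. On a Gorenstein scheme, the dual of an MCM sheaf is MCM. If $X\to Y$ is flat and $Y$ is regular, an MCM sheaf on $X$ is flat over $Y$ with MCM fibers.

The next criterion is known; compare [Au, HW].

**Lemma 2.1.** *Let $E$ be a finite reflexive module over a regular local ring, locally free on the punctured spectrum. If $\operatorname{depth}\operatorname{End}(E)\ge3$, then $E$ is free.*

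*Proof.* A presentation $0\to E'\to F\to E\to0$ with $F$ finite free gives an exact sequence
$$0\to\operatorname{End}(E)\to\operatorname{Hom}(F,E)\to\operatorname{Hom}(E',E)\to\operatorname{Ext}^1(E,E)\to0.$$
The image of the middle map has depth at least two, and $\operatorname{Hom}(E',E)$ has positive depth. Since $\operatorname{Ext}^1(E,E)$ has finite length, it vanishes. By Jothilingam's theorem [Jo], a finite module over a regular local ring with $\operatorname{Ext}^1(E,E)=0$ is free. ∎

### 2.2. Hilbert schemes

The scheme $\operatorname{Hilb}^n(\mathbb A^2_{\mathbb Z})$ is smooth over $\mathbb Z$ with irreducible geometric fibers of dimension $2n$ [Fo]. Write $H^n=\operatorname{Hilb}^n(\mathbb A^2_k)$. Subschemes of length $m$ supported at a given point form an irreducible variety of dimension $m-1$, in any characteristic [Pr]. Hence:

(∗) For a reduced curve $C$ in an open subset of $\mathbb A^2_k$, the points of $H^n$ with support in $C$ form a set of dimension $n$. Those among them that meet a given finite subset of $C$ form a set of smaller dimension.

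**Lemma 2.2.** *Let $C\to B$ be a projective family of planar curves over a Noetherian scheme. Let $b$ be a closed point with algebraically closed residue field. After shrinking $B$ around $b$, the following hold.*

1. *Given a rank one sheaf $F$ on $C_b$, there are a line bundle $L$ on $C$ and an open $V\subseteq\operatorname{Hilb}^n(C/B)$, for some $n\geq 1$, such that $Z\mapsto I_Z\otimes L$ is a smooth morphism $V\to\mathfrak M_B$ whose image contains $F$.*
2. *A given finite subscheme $Z\subset C_b$ has a neighborhood in $C$ isomorphic to a relative Cartier divisor $\{f=0\}$ in an open subset of $\mathbb A^2_B$.*

*Proof.* Take $L$ so ample that $\operatorname{Ext}^1(F,L_b)=0$ and $F$ embeds properly in $L_b$. Near $F$, maps to $L$ form a vector bundle over $\mathfrak M_B$. The fiberwise injective maps form an open substack of it, which is an open subscheme of the Hilbert scheme. This proves (1).

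For (2), sections of a high power of an ample bundle give a finite map $x\colon C\to\mathbb P^1_B$ such that $x|_{C_b}$ is regular with nonzero differential at the points of $Z$. Choose a function $y$ on $x^{-1}(\mathbb A^1_B)$ that separates the points of $x^{-1}(x(Z))$, with $dx,dy$ spanning the cotangent spaces of $C_b$ along $Z$. The map $(x,y)$ is finite. By Nakayama's lemma, it is a closed immersion over a neighborhood of the image of $Z$. It is a relative Cartier divisor there, because $C$ is flat with reduced fibers. ∎

### 2.3. Deformations

The stack $\mathfrak B$ is smooth over $\mathbb Z$. Moreover, the map from deformations of a planar curve to deformations of its completed local rings at finitely many points is formally smooth. See [St, *Moduli of Curves* and *Deformation Problems*].

Let $\mathfrak F_n$ be the $k$-stack of finite flat schemes of length $n$. The forgetful map $H^n\to\mathfrak F_n$ is smooth, since coordinates lift. The next lemma is essentially in [AIK, FGS].

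**Lemma 2.3.**

1. *For a family of planar curves, $\operatorname{Hilb}^n(C/B)\to B$ is flat, with reduced local complete intersection fibers of dimension $n$. The map $\mathfrak M\to\mathfrak B$ is flat with local complete intersection fibers, in which line bundles are dense.*
2. *If $B\to\mathfrak B_k$ is smooth, so is $\operatorname{Hilb}^n(C/B)\to\mathfrak F_n$.*
3. *The stack $\mathfrak M$ is smooth over $\mathbb Z$.*

*Proof.* For (1), we may assume that $B$ is complete local with algebraically closed residue field. By Lemma 2.2(2), the Hilbert scheme is locally cut out by $n$ equations in $\operatorname{Hilb}^n(\mathbb A^2_B)$. Now apply (∗) and Lemma 2.2(1).

For (2), let $R'\to R$ be a surjection of Artin local $k$-algebras. Let $Z\subset C_R$ be finite flat and $Z'$ a flat lift of $Z$ to $R'$. At each point $q\in Z$, write $\widehat{\mathcal O}_{C_R,q}=R[[x,y]]/(f)$. Lift $x,y$ to $\mathcal O_{Z',q}$. By flatness, $f$ lifts to an element $f'$ of the kernel of $R'[[x,y]]\to\mathcal O_{Z',q}$. The deformations $R'[[x,y]]/(f')$ come from an $R'$-point of $B$ lifting the given one, and its curve contains $Z'$.

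The stack $\mathfrak F_n$ is smooth along the image of $H^n$. Thus (2) and Lemma 2.2(1) show that $\mathfrak M_k$ is smooth. Together with (1), this gives (3). ∎

Let $\delta(C)$ be the colength of $\mathcal O_C$ in its normalization. The following inequality is classical over $\mathbb C$ [DH]; see [MY] for large characteristic. We include a proof by counting infinitely near points, in the manner of [KP].

**Lemma 2.4.** *Let $B$ be a Noetherian scheme flat over $\mathfrak B_k$. Then $\dim\mathcal O_{B,b}\ge\delta(C_{\bar b})$ for every $b\in B$.*

*Proof.* By flatness we may assume that $B\to\mathfrak B_k$ is smooth.

Consider a singular reduced germ $\{f=0\}$ in $\operatorname{Spec}\Omega[[x,y]]$, with $\Omega$ algebraically closed. Blow up singular points until the strict transform $\widetilde C$ is regular. Let $m_1,\dots,m_N\ge2$ be their multiplicities, so that $\delta=\sum\binom{m_i}{2}$. Put $E=\sum m_iE_i$, where the $E_i$ are the total transforms of the exceptional curves, and put $\mathfrak a=H^0(\mathcal O(-E))$. The blown-up surface has $H^1(\mathcal O)=0$, so $\mathfrak a/(f)=H^0(\mathcal O_{\widetilde C}(-E))$. This has colength $\sum m_i^2$ in the normalization. Hence $\mathfrak a$ has colength $\sum m_i^2-\delta=\delta+\sum m_i$ in $\Omega[[x,y]]$.

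Do this at all singular points of $C_{\bar b}$, and let $N$ now be the total number of blowups. We obtain $Z\subset C_{\bar b}$ of length $n\ge\delta(C_{\bar b})+2N$. Let $\zeta$ be the corresponding point of $\operatorname{Hilb}^n(C/B)$. Choose a generic point of the fiber over $\zeta$ in $\operatorname{Hilb}^n(C/B)\times_{\mathfrak F_n}H^n$, and let $\zeta'\in H^n$ be its image. Both projections are smooth, so $\dim\mathcal O_\zeta\ge\dim\mathcal O_{\zeta'}$.

The scheme $Z$ has embedding dimension two at each point, so its embeddings in the plane differ by formal changes of coordinates. Thus $\zeta'$ also arises from $N$ infinitely near points by the above recipe. Each point needs at most two coordinates, so $\kappa(\zeta')$ has transcendence degree at most $2N$. Therefore
$$2n-2N\le\dim\mathcal O_{\zeta'}\le\dim\mathcal O_\zeta\le\dim\mathcal O_{B,b}+n,$$
which gives the claim. ∎

### 2.4. Integral transforms

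We need the following case of the fiberwise criterion [GL, Theorem 1.6]; see [HLS] for an earlier form.

**Theorem 2.5** (Guisado Villalgordo–Lank). *Let $Y_1,Y_2$ be proper flat algebraic spaces over a Noetherian algebraic space $S$. Let $K$ be a coherent sheaf on $Y_1\times_SY_2$, flat over each $Y_i$. Suppose every closed point of $S$ has a field-valued representative over which $K$ induces an equivalence on $D^b_{\mathrm{coh}}$. Then $\Phi_K$ is an equivalence on $D^b_{\mathrm{coh}}$.*

# Part 1. Vector bundles on Hilbert schemes

## 3. Norms

Put $W=S_n$. Let $R$ be a $k$-algebra and $A$ a commutative $R$-algebra, locally free of rank $n$. For a finite free $A$-module $V$, put $\operatorname{TS}^n(V)=(V^{\otimes_Rn})^W$. This commutes with base change in $R$. Since $k$ is infinite, it is spanned by the tensors $v^{\otimes n}$.

The action on $\det A=\bigwedge^n_RA$ defines a homomorphism $\operatorname{TS}^n(A)\to R$ sending $a^{\otimes n}$ to $\operatorname{Nm}(a)$. The **norm** of $V$ [Fe] is
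$$N(V)=\operatorname{TS}^n(V)\otimes_{\operatorname{TS}^n(A)}R.$$
Decomposing symmetric tensors of a direct sum gives two properties.

- If $A=A'\times A''$, then $N(V)=N(V')\otimes_RN(V'')$ for the corresponding factors of $V$. In particular, if $A=R^n$, then $N(V)$ is the tensor product of the $n$ factors of $V$.
- We have $N(A^r)=\bigoplus_\lambda N_\lambda$, where $N_\lambda=(A^{\otimes n})^{W_\lambda}\otimes_{\operatorname{TS}^n(A)}R$. Here $\lambda\in\mathbb Z_{\ge0}^r$ has sum $n$, and $W_\lambda$ is its Young subgroup.

We apply this to the tautological algebra $\mathcal A$ on $H^n$. For cubic algebras, the next lemma is close to a result of Bhargava–Satriano [BS].

**Lemma 3.1.** *The sheaf $N(\mathcal A^r)$ is locally free at every point of $H^n$ whose geometric support has at least $n-2$ elements.*

*Proof.* The generic rank is $r^n$, so it suffices to find $r^n$ generators. Over the strict henselization $R$, the algebra is a product of algebras of rank at most three. So we may assume $n\le3$, and we must generate $N_\lambda$ by $|W/W_\lambda|$ elements. This is clear if $W_\lambda=W$.

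Write $a_i$ for $a\in A$ placed in the $i$th factor. The elementary symmetric functions $e_j$ of the $a_i$ become scalars. For $n=2$, we have $a_2=e_1-a_1$, so the first factor generates. For $n=3$ and $\lambda=(1,2)$, the same follows from $a_2a_3=e_2-a_1(e_1-a_1)$. For $\lambda=(1,1,1)$, we have
$$a_3=e_1-a_1-a_2,\qquad a_1a_2=e_1(a_1+a_2)-a_1^2-a_2^2-e_2.$$
Choose a basis $1,a,b$ of $A$ and apply these relations to $a$, $b$ and $a+b$. They show that $1,a_1,b_1,a_2,b_2,a_1b_2$ generate. ∎

Fix $\lambda$. Let $H^\circ=\operatorname{Hilb}^n(\mathbb G_m\times\mathbb A^1)$, with coordinates $(x,y)$ on the surface, and let $\mathcal N=N_\lambda^{\vee\vee}|_{H^\circ}$. Abbreviate $k[y]=k[y_1,\dots,y_n]$, and similarly for $x$. The characteristic polynomial of $y$ defines
$$\pi\colon H^\circ\to\operatorname{Spec}k[y]^W.$$

Put $K=k(x,y)$ and $\Delta=\prod_{i<j}(y_i-y_j)$. The group $W$ permutes the pairs $(x_i,y_i)$. Let $\mathsf R\subset K$ be generated over $k[x^{\pm1},y]$ by the coefficients of the polynomial $\psi$ of degree less than $n$ with $\psi(y_i)=x_i$ for all $i$. These coefficients are $W$-invariant and algebraically independent over $k[y]$, and
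$$\mathsf R=\mathsf R^W\otimes_{k[y]^W}k[y].\tag{3.1}$$

Every $K^W$-linear map $T\colon K^{W_\lambda}\to K$ is uniquely a sum $\sum_{v\in W/W_\lambda}f_v\,v$ with $f_v\in K$. For $d\ge1$, let $\mathsf M_d$ consist of those $T$ with image in $K^{W_\lambda}$ such that
$$T(\mathsf R^{W_\lambda})\subseteq\mathsf R\qquad\text{and}\qquad\Delta^df_v\in k[x^{\pm1},y]\ \text{ for all }v.$$

**Lemma 3.2.** *There is an isomorphism of $k[y]^W$-modules $\Gamma(H^\circ,\mathcal End(\mathcal N)\otimes(\det\mathcal A)^d)\cong\mathsf M_d$.*

*Proof.* Let $U_y$ be the nonvanishing locus of the section $\sigma=1\wedge y\wedge\dots\wedge y^{n-1}$ of $\det\mathcal A$. Let $U_{\mathrm{red}}$ be the locus of reduced subschemes. Subschemes with $n-1$ support points form an irreducible set meeting $U_y$, and those with fewer have codimension at least two. By reflexivity, we may compute sections on $U_y\cup U_{\mathrm{red}}$.

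Ordering the points gives an étale $W$-cover of $U_{\mathrm{red}}$ with ring of functions $k[x^{\pm1},y]$. On it, $\mathcal A$ splits and $\mathcal N$ becomes the sheaf of functions on $W/W_\lambda$. This identifies the generic fiber of $\mathcal N$ with $K^{W_\lambda}$. The matrix entries of $T$ are the conjugates of the $f_v$, and $\sigma$ becomes $\pm\Delta$. So $T\sigma^d$ is regular on $U_{\mathrm{red}}$ exactly when every $\Delta^df_v$ lies in $k[x^{\pm1},y]$.

The ideals in $U_y$ are generated by a monic polynomial in $y$ and by $x-\psi(y)$. Thus $U_y=\operatorname{Spec}\mathsf R^W$. There $\mathcal O[y]\to\mathcal A$ is a split surjection of modules, so $N_\lambda$ is a quotient of $\mathsf R^W\otimes_{k[y]^W}k[y]^{W_\lambda}=\mathsf R^{W_\lambda}$. The latter injects into the generic fiber, so the two are equal. Hence $T\sigma^d$ is regular on $U_y$ exactly when $T$ preserves $\mathsf R^{W_\lambda}$. ∎

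## 4. Local freeness

We show that $\mathsf M_d$ is free by determining its leading coefficients.

### 4.1. Notation

The group $\widehat W=\mathbb Z^n\rtimes W$ acts on $K$ by $(a,w)f=x^aw(f)$, and on Euclidean space $\mathbb R^n$ by $(a,w)z=a+wz$. For $c\in\mathbb Z$, the reflection in the hyperplane $z_i-z_j=c$ acts on $K$ as $s_{ij,c}=x_i^cs_{ij}x_i^{-c}$. Put
$$\partial_{ij,c}=(y_i-y_j)^{-1}(1-s_{ij,c}).$$
By (3.1), these operators preserve $\mathsf R$. Let $\operatorname{ord}_{ij}$ be the order of vanishing along $y_i=y_j$.

Fix $\eta\in[0,1)^n$ with stabilizer $W_\lambda$. For $p=a+v\eta\in\widehat W\eta$, let $[p]$ be the operator $x^av\colon K^{W_\lambda}\to K$. Expanding the $f_v$ in $x$, every $T\in\mathsf M_d$ is uniquely a finite sum
$$T=\sum_{p\in\widehat W\eta}c_p\,[p],\qquad c_p\in\Delta^{-d}k[y].$$
The coefficients satisfy $c_{wp}=w(c_p)$ for $w\in W_\lambda$.

Given $p$ and $i\ne j$, put $u_0=p_i-p_j$ and $u_1=\eta_i-\eta_j$. Let $\ell_{ij}(p)$ be the number of integers on the segment from $u_0$ to $u_1$ that are different from $u_0$.

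Let $G_p$ be the stabilizer of $p$ in $W_\lambda$. Call its orbits on $\{1,\dots,n\}$ **clusters**, so that $G_p$ is the product of their symmetric groups. Order the clusters. Products of factors $y_i-y_j$ below run over pairs with $i$ in an earlier cluster than $j$. With this convention,
$$\gamma_p=\prod(y_i-y_j)^{-\min(d,\ell_{ij}(p))}$$
is $G_p$-invariant.

### 4.2. Bounding leading coefficients

**Lemma 4.1.** *Let $T\in\mathsf M_d$, and let $p$ maximize $|p-\eta|$ subject to $c_p\ne0$. Then $c_p\in k[y]^{G_p}\gamma_p$.*

*Proof.* The coefficient is $G_p$-invariant and lies in $\Delta^{-d}k[y]$. So it suffices to show that $\operatorname{ord}_{ij}c_p\ge-\ell$ for each $i\neq j$, where $\ell=\ell_{ij}(p)$.

After interchanging $i$ and $j$ if necessary, $u_0\le u_1$ and $\ell=\lfloor u_1\rfloor-\lfloor u_0\rfloor$. Write $p=a+v\eta$. Put $\alpha=y_i-y_j$, $\tau=x_i/x_j$, $s=s_{ij}$ and $O=k[y]_{(\alpha)}$. Newton interpolation shows that
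$$\mathsf R\subseteq O[x^{\pm1},(\tau-1)/\alpha].\tag{4.1}$$

Let $\mathcal S$ be the $\mathsf R$-span of the functions $w\mapsto w(h)$ on $W/W_\lambda$, for $h\in\mathsf R^{W_\lambda}$. It is an $\mathsf R$-algebra, and $\sum_w\phi(w)f_w\in\mathsf R$ for every $\phi\in\mathcal S$.

For each coset $w'\notin\{v,sv\}$, there is a $W_\lambda$-orbit $\beta$ of indices with $w'\beta\notin\{v\beta,sv\beta\}$. Then $h=\sum_{l\in\beta}y_l$ satisfies $v(h)\not\equiv w'(h)$ modulo $\alpha$. Let $\phi\in\mathcal S$ be the product of the resulting functions $w\mapsto w(h)-w'(h)$. It takes values in $k[y]$, it vanishes outside $\{v,sv\}$, and $\phi(v)$ is a unit of $O$.

If $u_0\in\mathbb Z$, the cosets $v$ and $sv$ agree, and we put $F=\phi(v)f_v\in\mathsf R$. Otherwise, take the orbit $\beta$ with $j\in v\beta$ and put $h=\prod_{l\in\beta}x_l$. The function $w\mapsto w(h)/v(h)$ is a unit of $\mathcal S$, with values $1$ at $v$ and $\tau$ at $sv$. Hence
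$$F=\phi(v)f_v+\phi(sv)\,\tau^{a_i-a_j-\lfloor u_0\rfloor}f_{sv}\in\mathsf R.$$

Let $F_0$ be the part of $x^{-a}F$ made of powers of $\tau$. Write $\varepsilon_1,\dots,\varepsilon_n$ for the standard basis of $\mathbb Z^n$. The terms of $F_0$ are
$$\phi(v)\,c_{p+m(\varepsilon_i-\varepsilon_j)}\,\tau^m\qquad\text{and, if }u_0\notin\mathbb Z,\qquad\phi(sv)\,c_{s_{ij,m}p}\,\tau^{m-\lfloor u_0\rfloor}.$$
All these subscripts lie on the line $p+\mathbb R(\varepsilon_i-\varepsilon_j)$. On this line, the distance to $\eta$ increases with $|z_i-z_j-u_1|$. The values of $z_i-z_j$ are $u_0+2m$ and $2m-u_0$ respectively. So maximality of $p$ forces $0\le m\le u_1-u_0$ in nonzero terms of the first kind, and $u_0<m\le u_1$ in those of the second.

Thus $F_0$ is a polynomial in $\tau$ of degree at most $\ell$, with constant term $\phi(v)c_p$. By (4.1), it lies in $O[\tau^{\pm1},(\tau-1)/\alpha]$. Expanding at $\tau=1$ gives $F_0=\sum_{m\le\ell}b_m((\tau-1)/\alpha)^m$ with $b_m\in O$. Hence $\alpha^\ell c_p\in O$. ∎

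### 4.3. Realizing leading coefficients

For a finite, possibly empty, set $I$ of consecutive integers, define $L_{ij}(I)\subset K$ as follows. If $|I|=2m$, put
$$L_{ij}(I)=\{f:\operatorname{ord}_{ij}f\ge-m\}.$$
If $|I|=2m-1$ and $c$ is its middle element, put
$$L_{ij}(I)=\{f:\operatorname{ord}_{ij}f\ge-m,\ \operatorname{ord}_{ij}(f-s_{ij,c}f)\ge1-m\}.$$
For $z\in\mathbb R^n$ and $\rho\ge0$, put
$$I_{ij}(z,\rho)=\{c\in\mathbb Z:|z_i-z_j-c|<\rho\},\qquad L(z,\rho)=\bigcap_{i<j}L_{ij}(I_{ij}(z,\rho)).$$

**Lemma 4.2.**

1. *$L_{ij}(I)$ is a module over $k[y]_{(y_i-y_j)}$.*
2. *If $I\subseteq I'$, then $(y_i-y_j)^{|I'|-|I|}L_{ij}(I')\subseteq L_{ij}(I)\subseteq L_{ij}(I')$.*
3. *For $w\in\widehat W$, we have $wL(z,\rho)=L(wz,\rho)$.*
4. *If $\rho>0$ and $z_i-z_j=c\in\mathbb Z$, then $\partial_{ij,c}$ preserves $L(z,\rho)$.*

*Proof.* Claim (1) holds because $y_i-y_j$ divides $h-s_{ij}h$ for $h$ in this local ring. Claim (2) is immediate when $|I'|=|I|+1$, and follows by induction. Claim (3) follows from $L_{ji}(-I)=L_{ij}(I)$ and $x^as_{ij,c}x^{-a}=s_{ij,c+a_i-a_j}$.

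For (4), let $f\in L(z,\rho)$. By (3), $f-s_{ij,c}f\in L(z,\rho)$. By (1), dividing by $y_i-y_j$ preserves the conditions attached to all other pairs. The set $I_{ij}(z,\rho)$ has odd size $2m-1$ and middle element $c$. So $\partial_{ij,c}f$ has order at least $-m$. It is also $s_{ij,c}$-invariant, which gives the remaining condition. ∎

**Lemma 4.3.** *For $p\in\widehat W\eta$ and $h\in k[y]^{G_p}$, there is $T\in\mathsf M_d$ with $c_p=h\gamma_p$ such that every $p'\notin W_\lambda p$ with $c_{p'}\ne0$ satisfies $|p'-\eta|<|p-\eta|$.*

*Proof.* Put $G=G_p$ and $z(t)=(1-t)p+t\eta$. Abbreviate $I_{ij}(t)=I_{ij}(z(t),dt)$ and $L(t)=L(z(t),dt)$. Let $W_t\subset\widehat W$ be the stabilizer of $z(t)$. It contains $G$, and equals $G$ for all but finitely many $t\in[0,1]$.

Choose $0=t_0<t_1<\dots<t_m=1$ such that, on each $(t_{l-1},t_l)$, we have $W_t=G$ and all $I_{ij}(t)$ are constant. Write $t_l^-$ for a point of that interval. The $I_{ij}$ are defined by strict inequalities, so $I_{ij}(t_l)\subseteq I_{ij}(t)$ for $t$ near $t_l$. For $1\le l\le m$, put
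$$q_l=\prod(y_i-y_j)^{|I_{ij}(t_l^-)|-|I_{ij}(t_l)|},\qquad\Delta_l=\prod_{z_i(t_l)-z_j(t_l)\in\mathbb Z}(y_i-y_j).$$
Both are $G$-invariant polynomials. Define
$$D_l\colon K^G\to K^{W_{t_l}},\qquad D_l(f)=\sum_{w\in W_{t_l}/G}w(f/\Delta_l).$$

Up to sign, $D_l$ is a composite of operators $\partial_{ij,c}$ with $s_{ij,c}\in W_{t_l}$. Indeed, conjugation by the $G$-invariant monomial $x^{\lfloor z(t_l)\rfloor}$ makes $W_{t_l}$ a product of symmetric groups with $G$ as a parabolic subgroup. For such a product, the divided difference of the longest element is division by the Vandermonde product followed by the trace. Applying this to both groups identifies $\pm D_l$ with the divided difference of the longest minimal coset representative.

By Lemma 4.2, $D_lq_l$ therefore maps $L(t_l^-)^G$ into $L(t_l)^{W_{t_l}}$. For $l<m$, the latter is contained in $L(t_{l+1}^-)^G$. Set
$$T=D_mq_m\cdots D_1q_1\,h\,[p].$$

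We first check that $T\in\mathsf M_d$. Its image lies in $K^{W_\lambda}$, it maps $\mathsf R^{W_\lambda}$ into $\mathsf R$, and its coefficients $f_v$ lie in $k[x^{\pm1},y,\Delta^{-1}]$. Moreover,
$$T(L(0)^{W_\lambda})\subseteq L(1)\subseteq\Delta^{-d}L(0).$$
Here $L(0)$ is the semilocal ring of the divisors $y_i=y_j$. The points $(x_i,y_i)$ are distinct at the generic points of these divisors, so $L(0)$ is an étale $W$-cover of its invariants. Hence $\Delta^df_v\in L(0)$ for all $v$, and $T\in\mathsf M_d$.

Next, expand $T$, representing each trivial coset by $1$. Every term is a multiple of $[w_m\cdots w_1p]$ with $w_l\in W_{t_l}$. Since $w_l$ fixes $z(t_l)$, the triangle inequality gives inductively
$$|w_l\cdots w_1p-z(t_l)|\le|p-z(t_l)|.$$
Suppose that the first nontrivial $w_l$ has $l<m$. Then $w_lp\ne p$, since otherwise $w_l$ fixes the whole segment and lies in $G$. So the inequality is strict from step $l+1$ onward. Thus the only terms at distance $|p-\eta|$ have $w_1=\dots=w_{m-1}=1$. They lie on $W_\lambda p$, and $c_p=h\prod_lq_l/\Delta_l$.

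It remains to find the exponent of $y_i-y_j$ in $\prod_lq_l/\Delta_l$. By symmetry, assume $u_0\le u_1$. The $\Delta_l$ contain one such factor for each integer in $(u_0,u_1]$. The $q_l$ contain one for each integer that enters and later leaves $I_{ij}(t)$. This set consists of the integers in an open interval whose endpoints move linearly from $u_0$ to $u_1\pm d$. So the integers that leave are those in $(u_0,u_1-d]$. The total exponent is $-\min(d,\ell_{ij}(p))$, as required. ∎

### 4.4. Norm bundles

**Proposition 4.4.** *The sheaf $\mathcal End(\mathcal N)$ is flat over $\operatorname{Spec}k[y]^W$.*

*Proof.* Filter $\mathsf M_d$ by the largest $|p-\eta|$ with $c_p\ne0$. These distances form a discrete set. By Lemmas 4.1 and 4.3, each graded piece is $\bigoplus k[y]^{G_p}\gamma_p$, summed over the $W_\lambda$-orbits at the given distance. Each $k[y]^{G_p}$ is free over $k[y]^W$, so $\mathsf M_d$ is free.

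The line bundle $\det\mathcal A$ is ample, by the Plücker embedding. Hence $H^\circ$ is covered by affine nonvanishing loci of sections of its powers. On each of them, Lemma 3.2 exhibits the sections of $\mathcal End(\mathcal N)$ as a filtered colimit of modules $\mathsf M_d$. ∎

**Theorem 4.5.** *For all $n,r\ge1$, the sheaf $N(\mathcal A^r)^\vee$ is locally free on $H^n$.*

*Proof.* Translates of $H^\circ$ cover $H^n$, so it suffices to show that $\mathcal N$ is locally free. Otherwise, let $\xi$ be a generic point of the locus where it is not. By Lemma 3.1, the subscheme at $\xi$ has at most $n-3$ geometric points. Thus $\pi(\xi)$ has codimension at least three. By Proposition 4.4, $\operatorname{depth}\operatorname{End}(\mathcal N_\xi)\ge3$. Lemma 2.1 then shows that $\mathcal N_\xi$ is free, a contradiction. ∎

# Part 2. Fourier–Mukai duality

## 5. The Cohen–Macaulay extension

For $R$, $A$ and $V$ as in §3, put $V^*=\operatorname{Hom}_A(V,A)$ and
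$$\mathsf E(V)=\operatorname{Hom}_R(N(V^*),\det A).$$
This is a covariant functor on finite free $A$-modules. It sends multiplication by $a\in A$ to multiplication by $\operatorname{Nm}(a)$. There is a natural map
$$\textstyle\bigwedge^n_RV\to\mathsf E(V),\qquad v_1\wedge\dots\wedge v_n\mapsto\bigl(\xi^{\otimes n}\mapsto\xi(v_1)\wedge\dots\wedge\xi(v_n)\bigr),\tag{5.1}$$
which is an isomorphism for $V=A$. If $A=R^n$, then $\mathsf E(V)$ is the tensor product of the $n$ factors of $V$.

**Proposition 5.1.** *The sheaves $j_*(P^{\pm1})$ on $\mathfrak M_k\times_{\mathfrak B_k}\mathfrak M_k$ are MCM.*

*Proof.* The claim is local in the smooth topology. Choose a smooth chart $B\to\mathfrak B_k$ with $C\to B$ projective, and a closed point $(F,G)$ over it. Let $V$ be the chart of Lemma 2.2(1), with $F=I_Z\otimes L$. Let $T\to\mathfrak M_B$ be a connected smooth chart, with family $\mathcal G$ and a point $t$ mapping to $G$. It suffices to work on $V\times_BT$ at $(Z,t)$.

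By Lemma 2.3, $T$ is a smooth variety, flat over $B$. By Lemma 2.4, its generic curve is smooth. Line bundles are dense in all fibers. Hence the open set $T'$ where $\mathcal G$ is invertible has complement of codimension at least two.

*Step 1: the complex.* Near $Z$, embed $C$ in $\mathbb A^2_B$ as $\{f=0\}$. Let $R$ be the regular local ring of $H^n\times T$ at $(Z,t)$, and $A$ the tautological $R$-algebra. Let $J\subset R$ be generated by the $n$ coordinates of $f\in A$. Then $X=\operatorname{Spec}R/J$ is the localization of $V\times_BT$ at $(Z,t)$. It is a reduced complete intersection of codimension $n$, flat over $T$.

Over the semilocal ring of $\mathbb A^2\times T$ at $Z\times\{t\}$, the module $\mathcal G$ has projective dimension one. Pull back a free resolution to $A$. This gives a complex $V_\bullet=(V_1\to V_0)$ of free $A$-modules with cokernel $\mathcal G_A$. Multiplication by $f$ on it is null-homotopic.

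The Dold–Kan correspondence turns $V_\bullet$ into a simplicial module with terms $V_0\oplus V_1^{\oplus m}$. Apply $\mathsf E$ termwise, and let $Q_\bullet$ be the normalized complex. This construction preserves homotopies, because any functor preserves simplicial homotopies [DP].

The terms $Q_m$ are direct summands of modules $\mathsf E(A^r)$. They are free by Theorem 4.5 and flat base change. They vanish for $m>n$. Indeed, this can be checked over a field extension of $\operatorname{Frac}R$ that splits $A$. There $\mathsf E$ is an $n$-fold tensor product, and a tensor that misses one of the $m$ copies of $V_1$ is degenerate.

*Step 2: acyclicity.* For $c\in k$, the endomorphisms $c+f$ and $c$ of $V_\bullet$ are homotopic. So $\operatorname{Nm}(c+f)-c^n$ annihilates the homology of $Q_\bullet$. Since $k$ is infinite, $f$ is nilpotent in the fiber of $A$ at every point in the support of that homology. By (∗), this support has codimension at least $n$ in each fiber over $T$.

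By the acyclicity lemma, $Q_\bullet$ is a resolution of $Q=H_0(Q_\bullet)$. Hence $Q$ has projective dimension at most $n$. Its associated primes therefore have height $n$ and lie over the generic point of $T$.

*Step 3: the resolved module.* The map (5.1) induces
$$\theta\colon\textstyle\bigwedge^n_R\mathcal G_A\to Q.$$
At a prime of $R$ over $T'$, the complex $V_\bullet$ is homotopy equivalent to $f\colon A\to A$. Since (5.1) is an isomorphism for $A$, the map $\theta$ is surjective at that prime. Its source there is $\bigwedge^n(A/fA)\cong R/J$.

Thus $J$ annihilates $Q$ at its associated primes, and hence everywhere. Since $\operatorname{depth}Q\ge\dim R-n$, the module $Q$ is MCM on $X$.

At a generic point of $X$, the curve is smooth and the subscheme is reduced. After splitting $A$ étale locally, $Q$ becomes $\bigotimes_iR/(f_i)=R/J$, where the $f_i$ are the components of $f$. So $Q$ has full support on $X$. Let $X'\subseteq X$ be the preimage of $T'$. Since $X$ is reduced, $\theta$ is an isomorphism on $X'$ between $Q$ and the line bundle $\det(\mathcal G|_{\mathcal Z})$. Here $\mathcal Z$ is the universal subscheme.

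*Step 4: comparison with $P$.* On $X'$, the sequence
$$0\to I_{\mathcal Z}\otimes L\otimes\mathcal G\to L\otimes\mathcal G\to(L\otimes\mathcal G)|_{\mathcal Z}\to0$$
is exact. The bundle $L$ is trivial on the semilocal scheme $\mathcal Z$. The bundle $\mathcal D(L\otimes\mathcal G)$ and the last three factors of (1.1) are defined on all of the local scheme $X$, so they are trivial too. Therefore $P^{-1}\cong\det(\mathcal G|_{\mathcal Z})\cong Q$ on $X'$.

The complement of $X'$ has codimension at least two. It follows that $j_*(P^{-1})\cong Q$ and $j_*P\cong Q^\vee$ on $X$. ∎

*Proof of Theorem 1.3.* Let $X$ be a smooth chart of $\mathfrak M\times_{\mathfrak B}\mathfrak M$, and $U$ the preimage of $\mathfrak U$. By Lemma 2.3, $X$ is Gorenstein and flat over $\mathbb Z$. The complement of $U$ has codimension at least three in every fiber over $\mathbb Z$. Indeed, it lies over the singular curves, and has codimension at least two over each of them.

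Proposition 5.1 descends to prime fields. This settles the points of characteristic zero. At a point of characteristic $p$, replace $X$ by its localization and use a subscript $p$ for the special fiber. Let $\mathcal L=P^{\pm1}$. The MCM extension of $\mathcal L_p$ has depth at least three along $X_p\setminus U_p$, so $H^1(U_p,\mathcal L_p)=0$. Hence multiplication by $p$ is surjective on $H^1(U,\mathcal L)$.

Since $X$ is Cohen–Macaulay and the codimension is at least three, $H^0(U,\mathcal L)$ and $H^1(U,\mathcal L)$ are finite modules [SGA2, VIII, 2.3]. By Nakayama's lemma, $H^1(U,\mathcal L)=0$. Therefore $H^0(U,\mathcal L)/p=H^0(U_p,\mathcal L_p)$. The right side is MCM and $p$ is a nonzerodivisor, so $H^0(U,\mathcal L)$ is MCM. Flatness over the factors follows because $\mathfrak M$ is regular. ∎

*Proof of Theorem 1.2(1).* Simple sheaves form a $\mathbb G_m$-gerbe over their moduli space. So the universal sheaf defines a smooth map $M_i\to\mathfrak M_S$, and $M_i$ is flat over $S$. The pullback of the sheaf in Theorem 1.3 is flat over each $M_i$ and over $S$, with MCM fibers. The complement of $U$ has codimension at least two in each fiber over $S$. Hence this pullback has depth at least two along that complement, and it equals $j_*P$. This description is compatible with base change. ∎

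The same proof applies to $\overline P^\vee=j_*(P^{-1})$.

## 6. Supports and equivalences

This section follows the strategy of [Ar1, Ar2, MRV3]. We give the arguments in full, so that their independence of the characteristic can be checked. A subscript $F$ denotes restriction to the fiber over a point $F$ of the first factor.

**Lemma 6.1.** *Let $C$ be a planar curve over an uncountable field, of arithmetic genus $g$ and with $r$ components. Put $a=\delta(C)-r+1$. Let $M,M'$ be fine compactified Jacobians. Let $\Sigma\subseteq M\times M$ be a closed subset such that*
$$\mathbf R\Gamma(M',\overline P_{F_1}\otimes^{\mathbf L}\overline P^\vee_{F_2})\ne0$$
*at every closed point $(F_1,F_2)\in\Sigma$. Then $\dim\Sigma\le g+a$. The part of $\Sigma$ where $F_1$ or $F_2$ is not invertible has dimension less than $g+a$.*

*Proof.* Let $C^\circ$ be a component of the smooth locus $C^{\mathrm{sm}}$, and fix $q_0\in C^\circ$. The generalized Jacobian $J$ preserves stability. So there is a map
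$$\mu\colon C^\circ\times M'\to M',\qquad(q,G)\mapsto G(q-q_0).$$
Formula (1.1) gives $P(F,G(q-q_0))\cong P(F,G)\otimes F|_q\otimes F|_{q_0}^{-1}$ in families. Twisting $G$ by a line bundle $\mathcal L$ from the parameter space changes $P(F,G)$ by $\mathcal L^{\chi(F)-\chi(\mathcal O_C)}$. These isomorphisms extend across codimension two on $M\times C^\circ\times M'$, for both $\overline P$ and $\overline P^\vee$.

Put $E=\overline P_{F_1}\otimes^{\mathbf L}\overline P^\vee_{F_2}$. The twists by $\mathcal L$ cancel, so
$$\mu^*E\cong(F_1\otimes F_2^{-1})|_{C^\circ}\boxtimes E.$$
The map $(q,G)\mapsto(q,\mu(q,G))$ is an automorphism. Pushing forward to $C^\circ$ thus gives
$$H^i(E)\otimes\mathcal O_{C^\circ}\cong H^i(E)\otimes(F_1\otimes F_2^{-1})|_{C^\circ}.$$
Taking determinants, $F_1\otimes F_2^{-1}$ is torsion in $\operatorname{Pic}(C^{\mathrm{sm}})$ whenever $(F_1,F_2)\in\Sigma$.

Only countably many line bundles on the normalization $\widetilde C$ become torsion on $C^{\mathrm{sm}}$. So for fixed $F_1,F_2$, the closed set $\{L\in J:(F_1,F_2\otimes L)\in\Sigma\}$ has countable, hence finite, image in $\operatorname{Pic}(\widetilde C)$. Its dimension is at most that of the kernel of $J\to\operatorname{Pic}(\widetilde C)$, which is $a$.

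Let $Y\subseteq M\times M$ be closed and stable under the action of $J$ on the second factor. The preimage of $\Sigma\cap Y$ under the action map $J\times Y\to Y$ has dimension $\dim(\Sigma\cap Y)+g$. Projecting to $Y$ bounds this by $\dim Y+a$. Apply this to $Y=M\times M$, of dimension $2g$, and to the smaller-dimensional locus where one sheaf is not invertible. ∎

**Setup 6.2.** Let $C_0$ be a planar curve over $k$ of arithmetic genus $g$, with two fine compactified Jacobians. Let $C\to B$ be its effective semiuniversal deformation. The regular local scheme $B$ is flat over $\mathfrak B_k$. By [MRV1, Theorem C], which holds in every characteristic, the two moduli spaces extend to fine compactified Jacobians $M,M'$ of $C\to B$. These are regular and irreducible. They are projective and flat over $B$ of relative dimension $g$, with trivial relative dualizing sheaves. Using the projections from $M\times_BM'\times_BM$, put
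$$\mathcal K=\mathbf Rp_{13*}\bigl(p_{12}^*\overline P\otimes^{\mathbf L}p_{32}^*\overline P^\vee\bigr)[g].$$

**Proposition 6.3.** *The complex $\mathcal K$ is a line bundle on the diagonal of $M\times_BM$.*

*Proof.* By flat base change, the derived fibers of $\mathcal K[-g]$ are the complexes in Lemma 6.1. Let $\xi\in\operatorname{Supp}\mathcal K$ lie over $b\in B$. Suppose that $C_{\bar b}$ has $r$ components, and put $\delta=\delta(C_{\bar b})$. Lemmas 2.4 and 6.1 give
$$\dim\mathcal O_\xi\ge\delta+\bigl(g-(\delta-r+1)\bigr)=g+r-1.\tag{6.1}$$
The inequality is strict unless $\xi$ is a pair of line bundles.

Both $\overline P$ and $\overline P^\vee$ are flat over $M'$ with MCM fibers. So the derived tensor product in Setup 6.2 is an MCM sheaf $\mathcal F$. Hence $\mathcal K$ lies in degrees at most zero. By Grothendieck duality, $\mathbf R\mathcal Hom(\mathcal K,\mathcal O)=\mathbf Rp_{13*}\mathcal F^\vee$ lies in degrees at most $g$.

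The scheme $M\times_BM$ is Gorenstein, and the support of $\mathcal K$ has codimension at least $g$ by (6.1). So this dual complex also lies in degrees at least $g$. Dualizing again shows that $\mathcal K$ is a sheaf. It is Cohen–Macaulay of pure codimension $g$, since its dual is concentrated in degree $g$.

Now let $\xi$ be a generic point of the support. By (6.1), the curve $C_{\bar b}$ is integral and $\xi$ is geometrically a pair $(F_1,F_2)$ of line bundles. The fiber of $\mathcal K$ at $\xi$ is nonzero, so
$$H^g(M'_{\bar b},P_{F_1}\otimes P_{F_2}^{-1})\ne0.$$
By Serre duality, $P_{F_2}\otimes P_{F_1}^{-1}$ has a nonzero section. This line bundle is algebraically trivial, and $M'_{\bar b}$ is integral by Lemma 2.3(1). Hence it is trivial.

Pull back along an Abel map $C_{\bar b}\to M'_{\bar b}$, $q\mapsto I_q\otimes L$. By (1.1), the result is $F_1\otimes F_2^{-1}$. Thus $F_1\cong F_2$, and $\mathcal K$ is supported on the diagonal.

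The generic curve is smooth. Over the generic point of $B$, Mukai's theorem [Mu] says that $\mathcal K$ is a line bundle on the diagonal. Since $\mathcal K$ has no embedded points, it is annihilated by the ideal of the diagonal. So it is an MCM sheaf of rank one on the regular scheme $M$, and is therefore invertible. ∎

*Proof of Theorem 1.2(2).* First let $S=\operatorname{Spec}k$, and use Setup 6.2 with closed fibers $M_1,M_2$. Put $\Phi=\Phi_{\overline P}$, and let $\Psi$ be the transform in the opposite direction with kernel $\overline P^\vee[g]$. The kernels are flat over $B$, so Proposition 6.3 restricts to the closed fiber. It says that $\Psi\Phi$ is tensoring by a line bundle.

Formula (1.1) is symmetric. Interchanging $M$ and $M'$, and transposing the kernel, gives the same conclusion for $\Phi\Psi$. Both functors preserve $D^b_{\mathrm{coh}}$, because $\overline P$ and $\overline P^\vee$ are flat over the factors. Hence $\Phi$ is an equivalence on $D^b_{\mathrm{coh}}$ and on $D_{\mathrm{qc}}$.

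For general $S$, apply Theorem 2.5. Its hypotheses hold by part (1) and the case just proved. ∎

*Proof of Corollary 1.4.* The moduli space in question is separated, because $\overline J$ is integral and projective [AK2, Theorem 3.1]. By Theorem 1.2(1), $F\mapsto\overline P_F$ defines a morphism $\rho$ to it. By (1.1), it sends $\mathcal O_C$ to $\mathcal O_{\overline J}$. The sheaf $\overline P_F$ is the image under $\Phi$ of the skyscraper sheaf at $F$. So $\rho$ is injective on closed points.

The kernel identities above persist after base change to any Artin local $k$-algebra. A bounded coherent complex whose derived restriction to the closed fiber is a sheaf is itself a flat sheaf. Thus $\Phi$ identifies deformations of the skyscraper sheaf at $F$ with deformations of $\overline P_F$. The former are the points of $\overline J$ centered at $F$. Hence $\rho$ is étale, and so it is an open immersion. Its image is closed and connected, since $\overline J$ is proper and connected. ∎
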